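\documentclass[11pt,a4paper]{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Pt}{P_{\mathrm{tube}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the error asymptotics of the tube formula for spherically contoured random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tube method replaces the probability that a random field exceeds a level $c$ by the expected Euler characteristic of its excursion set.
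For the field $u\mapsto\langle u,\xi\rangle$ on a subset $M$ of the unit sphere, with $\xi$ spherically contoured, Kuriki and Spodarev described the relative error $\Delta(c)$ of this approximation as $c\to\infty$.

We give a short proof of their results.
The error is the integral of one Jacobian against one tail ratio.
Regularly varying tails are then settled by dominated convergence, and the remaining tails by a single one-dimensional lemma.
For finite $M$, the area of a spherical cap replaces a Laplace approximation on the sphere.
The calculation also shows that their formula for general $M$ and non-regularly varying tails needs a remainder term: without one, it is false for a small circle.
We prove it with a remainder whose order is attained in this example.
\end{abstract}

\section{Introduction}

Consider a random vector $\xi=r\eta$ in $\R^n$, $n\ge2$, whose direction $\eta$ is uniform on $\S^{n-1}$ and whose length $r>0$ is independent of $\eta$.
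The function $u\mapsto\langle u,\xi\rangle$ is a \emph{spherically contoured random field}.
Given a closed set $M\subset\S^{n-1}$ and a level $c>0$, put
\[
 M_c:=\{u\in M\mid\langle u,\xi\rangle\ge c\},\qquad
 P(c):=\Pr(M_c\ne\emptyset),\qquad
 \Pt(c):=\E[\chi(M_c)],
\]
where $\chi$ is the Euler characteristic.
The tube method, which rests on the volume formulas of Hotelling \cite{hotelling} and Weyl \cite{weyl}, uses $\Pt(c)$ in place of $P(c)$; see \cite{sun,TK02}.
Its relative error is
\[
 \Delta(c):=\frac{\Pt(c)-P(c)}{\Pt(c)},
\]
and the method is called \emph{tail-valid} when $\Delta(c)\to0$.

For Gaussian fields, $\Delta(c)$ decays exponentially at a rate governed by the critical radius of $M$ \cite{KT01,TTA}.
Kuriki and Spodarev \cite{KS} treated a large class of laws of $r^2$.
They found the limit of $\Delta(c)$ for regularly varying tails and its rate of decay for the other tails in the class, first for general $M$ (their Theorems 1 and 2) and then for finite $M$ (their Theorems 3 and 4).
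Their proof splits the error into beta mixtures, one for each curvature coefficient, and evaluates these in three regimes.
For finite $M$ it continues with a second Laplace approximation, over the sphere of normal directions, which requires separate estimates for the slowly varying part of the exponent.

In this paper we prove the four theorems by a shorter route.
We keep the Jacobian of the tube in one piece and use the angle from $M$ as the only variable of integration.
All we need about a non-regularly varying tail is a pair of one-line estimates, (\ref{eq:q}), for its hazard rate in that angle.
For finite $M$ we integrate over the normal directions first, which leaves the area of a few disjoint caps.
The geometric input is the published tube formula for a fixed radius \cite{TK02,TK03}, on which \cite{KS} also relies.
No result of \cite{KS} is used.

One statement has to be corrected.
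Theorem 2 of \cite{KS} asserts $\Delta(c)\sim A(c)$ for an explicit integral $A(c)$, but for a small circle in $\S^2$ we have $A(c)=0>\Delta(c)$ for all $c$ (Example \ref{ex:circle}).
We prove an expansion with the same main term and an explicit remainder for every admissible $M$, and deduce the equivalence under a non-degeneracy condition.
This condition covers nonnegative curvature coefficients, the case in which the termwise equivalences of \cite{KS} can be added up.
Two minor provisos are noted after Theorems \ref{thm:RV} and \ref{thm:RV0}.

The tools are classical.
Conditioning on $r$ is the usual way to pass from tube volumes to tail probabilities \cite{sun,KT01}, and the argument for regular variation is that of Breiman \cite{breiman}.
Lemma \ref{lem:main} is a version of Laplace's method, as is Lemma 2 of \cite{KS}.
Closely related estimates for the product of a radius and a bounded factor appear in \cite{berman,HPT,HKP}.

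Section \ref{sec:pre} collects the geometry, and Section \ref{sec:tails} describes the tails.
The theorems are stated in Section \ref{sec:main}, numbered as in \cite{KS}, and the longer proofs follow in Section \ref{sec:proofs}.
Section \ref{sec:summary} is a brief discussion.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}

We write $\Omega_k=2\pi^{k/2}/\Gamma(k/2)$ for the area of $\S^{k-1}$, $B(p,q)$ for the beta function, and $\tr_jH$ for the $j$th elementary symmetric function of the eigenvalues of $H$, with $\tr_0H=1$.
Let $\bar F(t):=\Pr(r^2\ge t)$, assumed positive for all $t$.
Limits are taken as $c\to\infty$.
Constants implied by $O(\cdot)$ never depend on $c$ or on a variable of integration.

\subsection{Critical radius and regularity conditions}

The set $M$ is a stratified $C^2$-manifold of dimension $m\le n-1$.
Thus it is a disjoint union of $d$-dimensional $C^2$-manifolds $\partial M_d$, $0\le d\le m$, and the top stratum $\partial M_m$ is nonempty and open in $M$.
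Let $\X_d$ be the set of pairs $(x,v)$, where $x\in\partial M_d$ and $v\perp x$ is a unit vector in the normal cone of $M$ at $x$.
On $\X:=\bigsqcup_d\X_d$ we use the measure $\dd\mu=\dd x\,\dd v$, built from surface measures of dimensions $d$ and $n-d-2$.
The set $\X_{n-1}$ is empty, and $\mu(\X_m)=\Omega_{n-m-1}\Vol_m(M)$ if $m\le n-2$.

The second fundamental form $H=H(x,v)$ is given by $\langle Hy'(0),y'(0)\rangle=-\langle v,y''(0)\rangle$ for curves $y$ in $\partial M_d$ with $y(0)=x$.
The local critical radius $\theta=\theta(x,v)\in[0,\pi/2]$ is given by
\begin{equation}
\label{eq:theta}
 \cot\theta(x,v)=\max\biggl\{0,\ \sup_{y\in M\setminus\{x\}}\frac{\langle v,y\rangle}{1-\langle x,y\rangle}\biggr\}.
\end{equation}
The truncation at $\pi/2$ is natural because $c>0$.
The critical radius is $\theta_*:=\inf_\X\theta$.
Put $W:=\sum_{j=0}^d|\tr_jH|\ge1$ on $\X_d$.
The following hypotheses, which are those of \cite{KS}, are in force throughout.

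\begin{assumption}
$\theta_*>0$ and $\int_\X W\,\dd\mu<\infty$.
\end{assumption}

On $\X_d$, the signed Jacobian of the map $(x,v,\psi)\mapsto x\cos\psi+v\sin\psi$ is
\begin{equation}
\label{eq:J}
 J(\psi):=\sin^{n-d-2}\psi\,\det(I\cos\psi+H\sin\psi)
 =\sum_{k=1}^{d+1}\tr_{d-k+1}H\,\cos^{k-1}\psi\,\sin^{n-k-1}\psi .
\end{equation}
We suppress its dependence on $(x,v)$.
The last expression shows that, for $\psi,\psi'\in[0,\pi/2]$,
\begin{gather}
 |J(\psi)|\le W,\qquad |J(\psi)-J(\psi')|\le nW|\psi-\psi'|,\label{eq:Jlip}\\
 J(\psi)=\mathbf 1_{\X_m}\,\psi^{n-m-2}+O(W\psi^{n-m-1}).\label{eq:Jzero}
\end{gather}
Moreover,
\begin{equation}
\label{eq:Jpos}
 J(\theta)\ge0 .
\end{equation}
Indeed, by (\ref{eq:theta}) the function $y\mapsto\langle y,x\cos\theta+v\sin\theta\rangle$ on $M$ is maximal at $x$, and its Hessian along $\partial M_d$ at that point is $-(I\cos\theta+H\sin\theta)$.

The formulas of \cite{KS} are written with the coefficients $w_k:=\tr_{d-k+1}H/(\Omega_k\Omega_{n-k})$ on $\X_d$, where $w_k:=0$ for $k>d+1$.
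To compare them with ours, we only need to rewrite (\ref{eq:J}) as
\begin{equation}
\label{eq:dict}
 J(\psi)=2\Omega_n\sum_k\frac{w_k}{B(\frac k2,\frac{n-k}2)}\cos^{k-1}\psi\,\sin^{n-k-1}\psi .
\end{equation}

\subsection{Exact tail probability and tube formula}

We quote the tube formula for a deterministic radius.

\begin{proposition}[Takemura and Kuriki \cite{TK02,TK03}]
\label{prop:tube}
For $0\le\omega<\pi/2$, let $M(\omega):=\{u\in M\mid\langle u,\eta\rangle\ge\cos\omega\}$.
Then $\E|\chi(M(\omega))|$ is bounded in $\omega$, and
\begin{align*}
 \Omega_n\,\Pr(M(\omega)\ne\emptyset)&=\Vol_{n-1}(M)+\int_\X\int_0^{\min(\omega,\theta)}J(\psi)\,\dd\psi\,\dd\mu,\\
 \Omega_n\,\E[\chi(M(\omega))]&=\Vol_{n-1}(M)+\int_\X\int_0^{\omega}J(\psi)\,\dd\psi\,\dd\mu .
\end{align*}
\end{proposition}

Both identities are changes of variables with Jacobian $J$.
The first counts only the point of $M$ nearest to $\eta$.
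The second counts the critical points of $\langle\cdot,\eta\rangle$ with their Morse signs; see also \cite{fu} for Morse theory on general sets of positive reach.
The term $\Vol_{n-1}(M)$ vanishes unless $m=n-1$.

The set $M_c$ is empty if $r<c$, and equals $M(\omega)$ with $\omega=\arccos(c/r)$ otherwise.
Given $r\ge c$, this $\omega$ is at least $\psi$ with probability
\[
 \Phi_c(\psi):=\bar F(c^2/\cos^2\psi)/\bar F(c^2),\qquad 0\le\psi<\pi/2 .
\]
We apply Proposition \ref{prop:tube} conditionally on $r$ and use Fubini's theorem.
This gives $\Pt(c)=\bar F(c^2)L(c)/\Omega_n$ and $\Pt(c)-P(c)=\bar F(c^2)K(c)/\Omega_n$, where
\begin{equation}
\label{eq:KL}
 K(c):=\int_\X\int_\theta^{\pi/2}J\,\Phi_c\,\dd\psi\,\dd\mu,\qquad
 L(c):=\Vol_{n-1}(M)+\int_\X\int_0^{\pi/2}J\,\Phi_c\,\dd\psi\,\dd\mu .
\end{equation}
Hence $\Delta(c)=K(c)/L(c)$.

\section{Classes of tail distributions}
\label{sec:tails}

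As in \cite{KS}, the law of $r^2$ belongs to $\mathcal L_{\beta,\gamma}$, where $\beta\le1$ and $\gamma\in(0,\infty]$, if
\begin{equation}
\label{eq:class}
 \bar F(t)\sim C\exp\biggl\{-\int_{t_0}^t\frac{\ell(s)}{s^\beta}\,\dd s\biggr\},\qquad t\to\infty,
\end{equation}
for some $C>0$ and some slowly varying function $\ell$ with limit $\gamma$.
The right-hand side is continuous, so it does not matter whether $\bar F$ is defined by a strict or a weak inequality.
There are two cases.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\beta=1$ and $\gamma<\infty$. Then $\bar F$ is regularly varying with index $-\gamma$, that is, $\Phi_c(\psi)\to\cos^{2\gamma}\psi$.
\item $\beta<1$ or $(\beta,\gamma)=(1,\infty)$. This includes the chi-square, Bessel and log-normal laws.
\end{enumerate}

In case (B), take any function $\ell_0\sim\ell$ and put
\[
 b:=c^{2(1-\beta)}\ell_0(c^2),\qquad
 g(\psi):=\int_1^{1/\cos^2\psi}\frac{\dd s}{s^\beta},\qquad
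 Q_c(\psi):=\int_{c^2}^{c^2/\cos^2\psi}\frac{\ell(s)}{s^\beta}\,\dd s,
\]
with $e^{-Q_c(\pi/2)}:=0$.
Then $b\to\infty$, and (\ref{eq:class}) gives $\Phi_c=(1+o(1))e^{-Q_c}$ uniformly on $[0,\pi/2)$.
In the notation of \cite{KS}, $g(\psi)=g_\beta(\cos^2\psi)$ and $Q_c(\psi)=b\,g_\beta(\cos^2\psi)+r_\beta(c^2,\cos^2\psi)$.
We shall not need to separate these two terms.

We have $g'(\psi)=2\sin\psi/\cos^{3-2\beta}\psi$, which is increasing, and $Q_c(\psi)=\int_0^\psi q_c$ with
\[
 q_c(\psi):=c^{2(1-\beta)}\,\ell(c^2/\cos^2\psi)\,g'(\psi).
\]
By the uniform convergence theorem, $\ell(c^2s)/\ell_0(c^2)\to1$ locally uniformly in $s\ge1$.
By Potter's bound, this ratio is at least $1/(2\sqrt s)$ for all $s\ge1$ once $c$ is large \cite[Theorems 1.2.1 and 1.5.6]{BGT}.
Therefore, for large $c$,
\begin{equation}
\label{eq:q}
\begin{aligned}
 q_c(\psi)&=(1+o(1))\,b\,g'(\psi)&&\text{locally uniformly on }[0,\pi/2),\\
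 q_c(\psi)&\ge b\sin\psi&&\text{on all of }[0,\pi/2).
\end{aligned}
\end{equation}

\section{Main results}
\label{sec:main}

\subsection{Relative error for a general index set}

\begin{theorem}
\label{thm:RV}
In case {\rm(A)},
\begin{equation}
\label{eq:RV}
 \lim_{c\to\infty}\Delta(c)=
 \frac{\int_\X\int_\theta^{\pi/2}J(\psi)\cos^{2\gamma}\psi\,\dd\psi\,\dd\mu}
 {\Vol_{n-1}(M)+\int_\X\int_0^{\pi/2}J(\psi)\cos^{2\gamma}\psi\,\dd\psi\,\dd\mu},
\end{equation}
provided that the denominator is not zero.
\end{theorem}

\begin{proof}
Since $|J\Phi_c|\le W$ and $\Phi_c(\psi)\to\cos^{2\gamma}\psi$, dominated convergence applies to both integrals in (\ref{eq:KL}).
\end{proof}

Let $\widetilde B_{\gamma,k}$ have the beta law with parameters $(\gamma+\frac k2,\frac{n-k}2)$, and let $a_{\gamma,k}:=B(\gamma+\frac k2,\frac{n-k}2)/B(\frac k2,\frac{n-k}2)$.
For $m\le n-2$, identity (\ref{eq:dict}) and the substitution $y=\cos^2\psi$ turn the right-hand side of (\ref{eq:RV}) into
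\[
 \frac{\sum_{k=1}^{m+1}a_{\gamma,k}\int_\X w_k\,\Pr(\widetilde B_{\gamma,k}<\cos^2\theta)\,\dd\mu}
 {\sum_{k=1}^{m+1}a_{\gamma,k}\int_\X w_k\,\dd\mu}.
\]
This is \cite[Theorem 1]{KS}, where the proviso on the denominator is implicit.
For $m=n-1$, the term $k=n$ is to be read as $0$ in the numerator and as $\Vol_{n-1}(M)/\Omega_n$ in the denominator.

In case (B), define
\[
 A(c):=\frac{b^{(n-m-3)/2}}{\pi^{(n-m-1)/2}\,\Vol_m(M)}\int_\X\frac{J(\theta)}{g'(\theta)}\,e^{-Q_c(\theta)}\,\dd\mu,
 \qquad
 S(c):=\int_\X We^{-Q_c(\theta)}\,\dd\mu,
\]
both integrands being zero where $\theta=\pi/2$.
The function $A(c)$ is exactly the right-hand side of \cite[Theorem 2]{KS}.
To see this, put $G_k(\theta,c):=\cos^{k-2\beta+2}\theta\,\sin^{n-k-2}\theta\,e^{-Q_c(\theta)}$ and note that
\[
 \frac{J(\theta)e^{-Q_c(\theta)}}{\Omega_n\,g'(\theta)}=\sum_k\frac{w_k\,G_k(\theta,c)}{B(\frac k2,\frac{n-k}2)},
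 \qquad
 \frac{\pi^{(n-m-1)/2}}{\Omega_n}=\frac{\Gamma(\frac{n-m-1}2)}{B(\frac{m+1}2,\frac{n-m-1}2)\,\Omega_{m+1}} .
\]

\begin{theorem}
\label{thm:B}
In case {\rm(B)}, the following statements hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item
$\Delta(c)=(1+o(1))\,A(c)+O\bigl(b^{(n-m-5)/2}S(c)\bigr)$.
\item
Suppose that there are $\theta_1<\pi/2$ and $\varepsilon>0$ such that the set $\{\theta<\theta_1\}$ has positive measure and $J(\theta)\ge\varepsilon W$ almost everywhere on it.
Then $\Delta(c)\sim A(c)$.
\item
The tube method is tail-valid.
If $\theta_*<\pi/2$, then $\Delta(c)=O\bigl(b^{(n-m-3)/2}e^{-Q_c(\theta_*)}\bigr)$ with $Q_c(\theta_*)\sim b\,g(\theta_*)$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proofs}.

\begin{remark}
If $\theta=\pi/2$ almost everywhere, then $K$ and $A$ vanish identically.
Otherwise, the hypothesis of (ii) holds whenever all $w_k\ge0$, because (\ref{eq:J}) then gives $J(\theta)\ge W\min(\sin\theta_*,\cos\theta_1)^{n-2}$ on $\{\theta<\theta_1\}$.
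It also holds if, on a set $\{\theta<\theta_1\}$ of positive measure, $H$ is bounded and $I\cot\theta+H$ is uniformly positive definite.
The last condition says that the first overlaps of the tube stay away from its focal points.
\end{remark}

Some hypothesis of this kind is necessary.

\begin{example}
\label{ex:circle}
Let $M\subset\S^2$ be a circle of geodesic radius $\tau\in(0,\pi/2)$.
The outward normals have $\theta=\pi/2$.
The inward normals have $\theta=\tau$, $H=-\cot\tau$ and $J(\psi)=\sin(\tau-\psi)/\sin\tau$.
Hence $A(c)=0$ for all $c$.
On the other hand, $M_c$ is empty, an arc or the whole circle, so
\[
 \Pt(c)-P(c)=-\Pr(M_c=M)<0 .
\]
Thus $\Delta(c)\sim A(c)$ fails, even for Gaussian $\xi$.
Here $K(c)=-2\pi\int_\tau^{\pi/2}\sin(\psi-\tau)\Phi_c(\psi)\,\dd\psi$, and Lemma \ref{lem:main} and (\ref{eq:L}) below give
\[
 \Delta(c)\sim-\frac{b^{-3/2}\,e^{-Q_c(\tau)}}{\sqrt\pi\,g'(\tau)^2\sin\tau}.
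\]
This is precisely the order of the remainder in Theorem \ref{thm:B}(i).
\end{example}

\subsection{Bonferroni approximation}

Let $M=\{u_1,\dots,u_N\}$ with $N\ge2$.
Then $J(\psi)=\sin^{n-2}\psi$ and $\Pt(c)=N\Pr(\langle u_1,\xi\rangle\ge c)$.
Put $\rho_*:=\max_{i\ne j}\langle u_i,u_j\rangle$, and let $D$ be the number of ordered pairs $(i,j)$ attaining this maximum.
We assume $\rho_*>-1$, since the approximation is exact for two antipodal points.

For $j\ne i$, write $u_j=u_i\cos2\theta_{ij}+v_{ij}\sin2\theta_{ij}$ with $\theta_{ij}\in(0,\pi/2]$ and a unit vector $v_{ij}\perp u_i$.
Then (\ref{eq:theta}) reads
\begin{equation}
\label{eq:theta0}
 \cot\theta(u_i,v)=\max\Bigl\{0,\ \max_{j\ne i}\,\langle v,v_{ij}\rangle\cot\theta_{ij}\Bigr\}.
\end{equation}
In particular, $\theta_*=\min_{i\ne j}\theta_{ij}<\pi/2$ and $\cos^2\theta_*=(1+\rho_*)/2$.

\begin{theorem}
\label{thm:RV0}
Let $V_i$ be uniform on the unit vectors orthogonal to $u_i$, and let $\widetilde B$ be an independent beta variable with parameters $(\gamma+\frac12,\frac{n-1}2)$.
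In case {\rm(A)},
\[
 0<\lim_{c\to\infty}\Delta(c)=\frac1N\sum_{i=1}^N\Pr\bigl(\widetilde B<\cos^2\theta(u_i,V_i)\bigr)\le\Pr\bigl(\widetilde B<\cos^2\theta_*\bigr),
\]
and the last inequality is strict for $n\ge3$.
\end{theorem}

\begin{proof}
The formula for the limit is (\ref{eq:RV}) after the substitution $y=\cos^2\psi$.
By (\ref{eq:theta0}), we have $\theta<\pi/2$ on a set of positive measure, and $\theta>\theta_*$ except at finitely many points $(u_i,v_{ij})$.
These points form a null set when $n\ge3$.
\end{proof}

The restriction $n\ge3$, not stated in \cite{KS}, is needed only for strictness: equality holds for $N\ge3$ equally spaced points of $\S^1$.

\begin{theorem}
\label{thm:B0}
In case {\rm(B)},
\[
 \Delta(c)\sim\frac DN\,\frac{\cos^{n(1-\beta)}\theta_*}{2\sqrt\pi\,\tan\theta_*}\;b^{-1/2}\,e^{-Q_c(\theta_*)} .
\]
\end{theorem}

\section{Proofs}
\label{sec:proofs}

Throughout this section we are in case (B).
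Theorems \ref{thm:B} and \ref{thm:B0} both follow from one lemma.

\begin{lemma}
\label{lem:main}
Fix $\alpha\ge0$ and $0<\theta_0\le\theta_1<\pi/2$.
Then
\begin{align}
 \int_0^{\pi/2}\psi^\alpha\,\Phi_c(\psi)\,\dd\psi&\sim\tfrac12\,\Gamma\bigl(\tfrac{\alpha+1}2\bigr)\,b^{-(\alpha+1)/2},\label{eq:lem0}\\
 \int_\vartheta^{\pi/2}(\psi-\vartheta)^\alpha\,\Phi_c(\psi)\,\dd\psi&\sim\frac{\Gamma(\alpha+1)\,e^{-Q_c(\vartheta)}}{\{b\,g'(\vartheta)\}^{\alpha+1}}
 \quad\text{uniformly in }\vartheta\in[\theta_0,\theta_1].\label{eq:lem1}
\end{align}
\end{lemma}

\begin{proof}
The integrands are nonnegative, so we may replace $\Phi_c$ by $e^{-Q_c}$.
In (\ref{eq:lem0}), substitute $\psi=z/\sqrt b$.
By (\ref{eq:q}), $Q_c(z/\sqrt b)$ tends to $z^2$ and is at least $z^2/\pi$.
In (\ref{eq:lem1}), substitute $\psi=\vartheta+z/b$.
By (\ref{eq:q}), $Q_c(\vartheta+z/b)-Q_c(\vartheta)$ tends to $zg'(\vartheta)$ uniformly in $\vartheta$ and is at least $z\sin\theta_0$.
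By dominated convergence, the rescaled integrals tend to $\int_0^\infty z^\alpha e^{-z^2}\dd z$ and, uniformly in $\vartheta$, to $\int_0^\infty z^\alpha e^{-zg'(\vartheta)}\dd z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Inserting (\ref{eq:Jzero}) into (\ref{eq:KL}) and using (\ref{eq:lem0}), we get
\begin{equation}
\label{eq:L}
 L(c)\sim\Vol_m(M)\,(\pi/b)^{(n-m-1)/2}.
\end{equation}
For $m\le n-2$ the constant comes from $\frac12\Gamma(\frac{n-m-1}2)\,\Omega_{n-m-1}=\pi^{(n-m-1)/2}$.
For $m=n-1$ we simply have $L(c)=\Vol_m(M)+O(b^{-1/2})$.

If $\theta=\pi/2$ almost everywhere, then $K=A=S=0$ and there is nothing more to prove.
Otherwise, fix $\theta_1<\pi/2$ with $\mu(\theta<\theta_1)>0$, and then $\theta_0<\theta_1$ with $\mu(\theta\le\theta_0)>0$.
We have $S(c)\ge\mu(\theta\le\theta_0)\,e^{-Q_c(\theta_0)}$, and (\ref{eq:q}) gives $Q_c(\theta_1)-Q_c(\theta_0)\ge b(\theta_1-\theta_0)\sin\theta_0$.
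Hence
\begin{equation}
\label{eq:far}
 e^{-Q_c(\theta_1)}=o\bigl(b^{-2}S(c)\bigr).
\end{equation}

(i)
On $\{\theta<\theta_1\}$, write $J(\psi)=J(\theta)+O\bigl(W(\psi-\theta)\bigr)$ by (\ref{eq:Jlip}), and apply (\ref{eq:lem1}) on $[\theta_*,\theta_1]$ with $\alpha=0$ and $\alpha=1$.
This gives, uniformly,
\[
 \int_\theta^{\pi/2}J\,\Phi_c\,\dd\psi
 =(1+o(1))\,\frac{J(\theta)\,e^{-Q_c(\theta)}}{b\,g'(\theta)}+O\bigl(b^{-2}We^{-Q_c(\theta)}\bigr).
\]
On $\{\theta\ge\theta_1\}$, both the left-hand side and the main term are $O(We^{-Q_c(\theta_1)})$, which (\ref{eq:far}) absorbs into the remainder after integration.
By (\ref{eq:Jpos}), the factor $1+o(1)$ may be taken outside the integral over $\X$.
Thus
\[
 K(c)=\frac{1+o(1)}b\int_\X\frac{J(\theta)}{g'(\theta)}\,e^{-Q_c(\theta)}\,\dd\mu+O\bigl(b^{-2}S(c)\bigr),
\]
and it remains to divide by (\ref{eq:L}).

(ii)
Take $\theta_1$ from the hypothesis.
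By (\ref{eq:far}), the set $\{\theta\ge\theta_1\}$ contributes $o(S(c))$ to $S(c)$.
On its complement, $W\le\varepsilon^{-1}g'(\theta_1)J(\theta)/g'(\theta)$.
So the remainder in (i) is $O(A(c)/b)$.

(iii)
Use $|J(\theta)|\le W$, $g'(\theta)\ge g'(\theta_*)$ and $Q_c(\theta)\ge Q_c(\theta_*)$ in (i).
By (\ref{eq:q}), $Q_c(\theta_*)\sim b\,g(\theta_*)$, so the resulting bound tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B0}]
Integrating over $\X$ first in (\ref{eq:KL}), we have
\[
 K(c)=\int_{\theta_*}^{\pi/2}\mu(\theta\le\psi)\,\sin^{n-2}\psi\;\Phi_c(\psi)\,\dd\psi .
\]
By (\ref{eq:theta0}), for $\psi<\pi/2$ the set $\{\theta\le\psi\}$ is the union of the caps
\[
 \{(u_i,v)\mid\langle v,v_{ij}\rangle\ge\tan\theta_{ij}/\tan\psi\},\qquad i\ne j .
\]
For $\psi$ close to $\theta_*$, only the $D$ caps with $\theta_{ij}=\theta_*$ are nonempty.
Their centers $(u_i,v_{ij})$ are distinct, so they are disjoint.
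Their common angular radius $\phi$ satisfies
\[
 \sin^2\phi=1-\frac{\tan^2\theta_*}{\tan^2\psi}=\frac{2(\psi-\theta_*)}{\sin\theta_*\cos\theta_*}\bigl(1+O(\psi-\theta_*)\bigr).
\]
Put $\alpha:=(n-2)/2$.
Each cap projects onto a ball of radius $\sin\phi$ in $\R^{n-2}$, and so has measure $(\pi\sin^2\phi)^\alpha(1+O(\phi^2))/\Gamma(\alpha+1)$.
For $n=2$ the cap is a single point, and its measure is $1$.
Therefore
\[
 \mu(\theta\le\psi)\,\sin^{n-2}\psi
 =\frac{D\,(2\pi\tan\theta_*)^\alpha}{\Gamma(\alpha+1)}\,(\psi-\theta_*)^\alpha+O\bigl((\psi-\theta_*)^{\alpha+1}\bigr).
\]
This holds on all of $(\theta_*,\pi/2)$, because the left-hand side is bounded.
Now (\ref{eq:lem1}) and $g'(\theta_*)=2\tan\theta_*/\cos^{2(1-\beta)}\theta_*$ give
\[
 K(c)\sim\frac{D\,(2\pi\tan\theta_*)^\alpha\,e^{-Q_c(\theta_*)}}{\{b\,g'(\theta_*)\}^{\alpha+1}}
 =\frac{D\,\pi^{(n-2)/2}\cos^{n(1-\beta)}\theta_*}{2\,b^{n/2}\tan\theta_*}\,e^{-Q_c(\theta_*)} .
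\]
Dividing by $L(c)\sim N(\pi/b)^{(n-1)/2}$ from (\ref{eq:L}) completes the proof.
\end{proof}

\section{Summary and discussion}
\label{sec:summary}

The error of the tube method is the integral of the Jacobian $J$ beyond the local critical radius, weighted by the tail ratio $\Phi_c$.
For regularly varying tails the weight has a positive limit, and the error need not vanish.
For the other tails in (\ref{eq:class}) the weight concentrates at the lower end of the range of integration.
The error is then decided by the first nonzero term of the integrand there: $J(\theta)$ in Theorem \ref{thm:B}, its derivative in Example \ref{ex:circle}, and a power $(\psi-\theta_*)^{(n-2)/2}$ in Theorem \ref{thm:B0}.

Tail-validity alone needs less than (\ref{eq:class}).
If $\theta_*<\pi/2$, then (\ref{eq:KL}) gives $\Pt(c)-P(c)=O\bigl(\bar F(c^2/\cos^2\theta_*)\bigr)$.
On the other hand, $P(c)$ is at least a positive multiple of $\bar F\bigl(c^2/\cos^2(\theta_*/2)\bigr)$, because $\eta$ lies within distance $\theta_*/2$ of $M$ with positive probability.
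Hence $\Delta(c)\to0$ whenever $\bar F(\lambda t)/\bar F(t)\to0$ as $t\to\infty$ for every $\lambda>1$.

\end{document}
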